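\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title[The nonlocal anisotropic Sobolev inequality]{The nonlocal anisotropic Sobolev inequality of mixed order: best constant and minimizers for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an absolute factor, the best constant in the Sobolev inequality for a sum of one-dimensional fractional $p_i$-Laplacians of orders $s_i$. The two-sided estimate is uniform in the dimension and in all $s_i\in(0,1)$ and $p_i\in[1,\infty)$ for which there is a finite critical exponent $p^*$. In the same range, minimizing sequences are compact up to symmetries. Thus the hypothesis $\max_i p_i<p^*$ of Chaker, Kim and Weidner can be dropped from both of their main theorems. We also prove that all minimizers are symmetric, and we classify them when all $p_i=1$.
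\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Sobolev inequality and the critical problem associated with the operator
\[
\sum_{i=1}^n(-\partial_{ii})^{s_i}_{p_i}u(x)=\sum_{i=1}^n s_i(1-s_i)\int_\R\frac{|u(x)-u(x+he_i)|^{p_i-2}(u(x)-u(x+he_i))}{|h|^{1+s_ip_i}}\,dh .
\]
It is a fractional counterpart of $-\sum_i\partial_i(|\partial_iu|^{p_i-2}\partial_iu)$, in which each coordinate direction has its own order and its own exponent. The energy in the $i$-th direction is
\[
E_i(u)=[u]_i^{p_i}=s_i(1-s_i)\int_{\R^n}\int_\R\frac{|u(x)-u(x+he_i)|^{p_i}}{|h|^{1+s_ip_i}}\,dh\,dx .
\]
We state the results first and compare them with the literature afterwards. Let $\bar s$ and $\overline{sp}$ be the harmonic means of the numbers $s_i$ and $s_ip_i$, and put
\[
\theta_i=\frac{\bar s}{ns_i},\qquad \bar p=\frac{\overline{sp}}{\bar s},\qquad p^*=\frac{n\bar p}{n-\overline{sp}} .
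\]

\begin{assumption}\label{ass}
We have $n\ge1$, $s_i\in(0,1)$ and $p_i\in[1,\infty)$ for all $i$, and $\overline{sp}<n$.
\end{assumption}

The condition $\overline{sp}<n$ is forced by scaling for an embedding into any $L^r(\R^n)$ with $r<\infty$. Let $\D$ be the space of all $u\in L^{p^*}(\R^n)$ for which the norm $\sum_i[u]_i$ is finite. Let $K$ be the smallest constant such that
\begin{equation}\label{eq:sob}
\|u\|_{p^*}\le K\prod_{i=1}^n[u]_i^{\theta_i}\qquad\text{for all }u\in\D .
\end{equation}
Our first theorem identifies the size of $K$ in all parameters at once.

\begin{theorem}\label{thm:K}
There is an absolute constant $C$ such that, under Assumption~\ref{ass},
\[
C^{-1}\Phi\le K\le C\Phi,\qquad\text{where}\quad
\Phi=\prod_{i=1}^n\bigg[(1+s_i\bar p)\Big(1+\frac{p^*}{p_i}\Big)^{1-1/p_i}\bigg]^{\theta_i}.
\]
The best constant of the embedding $\D\subset L^{p^*}(\R^n)$ equals $K\prod_i\theta_i^{\theta_i}$, and
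\begin{equation}\label{eq:add}
\|u\|_{p^*}\le C\Big(\frac{n}{n-\overline{sp}}\Big)^{1-1/\bar p}\sum_{i=1}^n[u]_i\qquad\text{for all }u\in\D.
\end{equation}
\end{theorem}

Chaker, Kim and Weidner \cite[Theorem 1.1]{CKW} proved the embedding when all $p_i>1$ and $p_{\max}:=\max_ip_i<p^*$. Their constant depends in an unspecified way on $n$, $p^*$, $p^*-p_{\max}$ and a lower bound for the $s_i$. Theorem~\ref{thm:K} removes the restrictions on the $p_i$ and replaces this dependence by the optimal one.

The second theorem concerns the problem
\begin{equation}\label{eq:S}
S=\inf\{\mathcal E(u):u\in\D,\ \|u\|_{p^*}=1\},\qquad \mathcal E(u)=\sum_{i=1}^n\frac1{p_i}E_i(u).
\end{equation}
For $\lambda>0$ and $y\in\R^n$, it is invariant under
\begin{equation}\label{eq:group}
u\mapsto\lambda^{1/p^*}u(\lambda^{m_1}x_1+y_1,\dots,\lambda^{m_n}x_n+y_n),\qquad m_i=\frac1{s_i}\Big(\frac1{p_i}-\frac1{p^*}\Big).
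\end{equation}

\begin{theorem}\label{thm:ex}
Under Assumption~\ref{ass}, problem \eqref{eq:S} has a nonnegative minimizer. Every minimizing sequence has a subsequence which, after transformations of the form \eqref{eq:group}, converges in $\D$ to a minimizer.
\end{theorem}

\begin{corollary}\label{cor:eq}
If Assumption~\ref{ass} holds and all $p_i>1$, then the equation
\begin{equation}\label{eq:crit}
\sum_{i=1}^n(-\partial_{ii})^{s_i}_{p_i}u=u^{p^*-1}\quad\text{in }\R^n
\end{equation}
has a weak solution $u\in\D$ that is positive almost everywhere.
\end{corollary}

In \cite[Theorem 1.2]{CKW}, existence is shown when $1<p_i<p^*$ for all $i$. For example, if $n=2$, $s_1=s_2=1/4$ and $p_1=2$, that result covers $4/3<p_2<4$, while Theorem~\ref{thm:ex} covers every $p_2\ge1$.

The classification of minimizers is posed as an open problem in \cite{CKW}. We call $u\in\D\setminus\{0\}$ an \emph{extremal} if it gives equality in \eqref{eq:sob}. Every minimizer of \eqref{eq:S} is an extremal, and our last theorem describes their shape.

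\begin{theorem}\label{thm:shape}
Let Assumption~\ref{ass} hold, and let $I=\{i:p_i=1\}$ and $J=\{j:p_j>1\}$. Up to a translation and a change of sign, every extremal has the form
\[
u(x)=\one_B(x_I)\,g(x_J).
\]
Here $B\subset\R^I$ is a box, that is, a product of bounded intervals, and $g\ge0$ is even in each $x_j$ and nonincreasing in each $|x_j|$. If $I=\emptyset$, then $u>0$ almost everywhere. If $J=\emptyset$, then $K=1/4$, and the extremals are exactly the nonzero multiples of indicator functions of boxes.
\end{theorem}

Let us turn to earlier work. For the isotropic fractional inequality, the behavior of the constant as $s\to1$, $s\to0$ and $sp\to n$ was found by Bourgain, Brezis and Mironescu \cite{BBM} and by Maz'ya and Shaposhnikova \cite{MS}. Inequality \eqref{eq:add} is the anisotropic form of their estimate. Kolyada \cite{Ko} obtained the sharp behavior as $s_i\to1$ for different orders and one common exponent $p$, with a constant depending on $n$, $p$ and $p^*$. P\'erez L\'azaro \cite{PL} allowed different $p_i$ under a condition equivalent to $p_{\max}<p^*$, without tracking the constant. Multiplicative inequalities with no condition on $p_{\max}$ are known for ordinary derivatives \cite{Tr} and for Riesz derivatives; see \cite{Ch} and the references there. The point of Theorem~\ref{thm:K} is therefore the matching upper and lower bounds, rather than the finiteness of $K$.

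For the local anisotropic inequality, El Hamidi and Rakotoson \cite{ER} found minimizers when $p_{\max}<p^*$, and V\'etois \cite{V1} studied the critical equation when $p_{\max}=p^*$. For large $p_{\max}$, solutions of the local equation vanish far out in some directions \cite{V2}, in contrast with the positivity in Theorem~\ref{thm:shape}. Minimizers of the isotropic fractional inequality are studied in \cite{BMS}. Chen \cite{Ch} obtains extremals for mixed orders when all $p_i=2$.

The proofs in \cite{CKW} use a metric whose balls are boxes with sides $\lambda^{m_i}$, and this requires $m_i>0$. We do not use such a metric. The upper bound in Theorem~\ref{thm:K} combines two estimates. The first uses Gagliardo's lemma \cite{Ga} and is sharp for $\overline{sp}\le n/2$. The second averages along a flow that expands only the directions with $m_i>0$, and is sharp for $\overline{sp}\ge n/2$. Both use Maz'ya's truncation method \cite{Ma}. For Theorem~\ref{thm:ex} we follow Lieb's form of the concentration-compactness argument \cite{Li,BL}. It applies because the exponent $p_{\max}$ in \cite[Lemma 3.1]{CKW} can be replaced by $\bar p$, which is always less than $p^*$. For symmetry we adapt the known combination of polarization and a strong comparison principle \cite{BS,BWW}.

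When $J\neq\emptyset$, we do not determine the exact value of $K$, and we do not prove that $g$ is unique up to dilations and multiples.

Section~\ref{sec:K} contains the proof of Theorem~\ref{thm:K}. The remaining results are proved in Section~\ref{sec:cc}.

\section{Sobolev inequality and the best constant}\label{sec:K}

From now on Assumption~\ref{ass} holds, $q=p^*$, and $C,c$ denote positive absolute constants. Put
\[
N=\sum_i\frac1{s_i},\qquad a_i=\frac1{s_ip_i},\qquad A=\sum_ia_i=\frac n{\overline{sp}}>1,\qquad \Pi(u)=\prod_i[u]_i^{\theta_i},
\]
and $G_i=(1+q/p_i)^{1-1/p_i}$. Then $\sum_i\theta_i=\sum_im_i=1$ and
\[
\theta_i=\frac1{Ns_i},\qquad \bar p=\frac NA,\qquad q=\frac N{A-1},\qquad \sum_i\frac{\theta_i}{p_i}=\frac1{\bar p}=\frac1q+\frac1N .
\]
In particular $1\le\bar p<q$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:two}
\prod_i(1+\bar p/p_i)^{\theta_i}\le2 .
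\end{equation}
Since $\Pi(u)^{\bar p}=\prod_iE_i(u)^{a_i/A}$, H\"older's inequality shows that
\begin{equation}\label{eq:super}
\sum_kE_i(u_k)\le E_i(u)\ \text{ for all } i\quad\Longrightarrow\quad\sum_k\Pi(u_k)^{\bar p}\le\Pi(u)^{\bar p}.
\end{equation}
The \emph{truncation} of $u$ to $(\alpha,\beta)$ is $\min\{(u-\alpha)_+,\beta-\alpha\}$. Truncations $u_k$ to disjoint intervals satisfy the hypothesis of \eqref{eq:super}, because $\sum_k|u_k(x)-u_k(y)|\le|u(x)-u(y)|$. Note also that $E_i(|u|)\le E_i(u)$, and that $E_i(u)>0$ for $u\in\D\setminus\{0\}$.

For $r\in(0,\infty)^n$ let $u_r(x)=u(r_1x_1,\dots,r_nx_n)$. If $V=\prod_ir_i$, then
\[
\|u_r\|_q=V^{-1/q}\|u\|_q,\qquad [u_r]_i=r_i^{s_i}V^{-1/p_i}[u]_i,\qquad \Pi(u_r)=V^{-1/q}\Pi(u).
\]

\begin{lemma}\label{lem:scale}
Let $u\in\D\setminus\{0\}$, and let $V,b_1,\dots,b_n>0$ satisfy $\prod_ib_i^{\theta_i}=V^{-1/q}\Pi(u)$. Then there is $r$ with $\prod_ir_i=V$ and $[u_r]_i=b_i$ for all $i$.
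\end{lemma}

\begin{proof}
Take $r_i=(b_iV^{1/p_i}/[u]_i)^{1/s_i}$. Then $\prod_ir_i=V^{A-N/q}=V$.
\end{proof}

\subsection{One-dimensional estimates}

In this subsection $s\in(0,1)$ and $p\in[1,\infty)$ are arbitrary, and
\[
E(g)=s(1-s)\iint_{\R^2}\frac{|g(x)-g(y)|^p}{|x-y|^{1+sp}}\,dx\,dy .
\]
The first two lemmas are variants of standard facts about moduli of continuity; compare \cite{Ko}. We prove them because we need absolute constants.

\begin{lemma}\label{lem:omega}
Let $\omega:(0,L]\to[0,\infty]$ be measurable. Suppose that $\omega(L)\le e\sum_j\omega(\tau_j)$ whenever $L$ is a finite sum of numbers $\tau_j>0$. Then
\[
L^{-sp}\omega(L)^p\le C^p(1-s)\int_0^L\omega(\tau)^p\tau^{-1-sp}\,d\tau .
\]
\end{lemma}

\begin{proof}
Let $0<t\le L$ and $k=\lceil L/t\rceil\le2L/t$. For $0<\tau<L/k$ we have $\omega(L)\le ek(\omega(\tau)+\omega(L/k-\tau))$. Averaging in $\tau$ and using Jensen's inequality gives
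\[
\omega(L)^p\le\Big(\frac{4eL}t\Big)^p\,\frac2t\int_0^t\omega(\tau)^p\,d\tau .
\]
Multiply by $t^{p(1-s)-1}$ and integrate over $0<t<L$. This gives the claim with $2p(4e)^p$ in place of $C^p$.
\end{proof}

\begin{lemma}\label{lem:1d}
For every measurable $g:\R\to\R$ and every $h\in\R$,
\begin{align}
\int_\R|g(x+h)-g(x)|^p\,dx&\le C^p|h|^{sp}E(g),\label{eq:shift}\\
\int_0^\infty|g(e^{1/s}r)-g(r)|^p\,r^{-sp}\,dr&\le C^ps^{-1}E(g).\label{eq:dil}
\end{align}
\end{lemma}

\begin{proof}
The function $\omega(\tau)=\|g(\cdot+\tau)-g\|_p$ is even and subadditive. We have $E(g)=2s(1-s)Y$ with $Y=\int_0^\infty\omega^p\tau^{-1-sp}d\tau$. Let $h>0$. Lemma~\ref{lem:omega} gives $h^{-sp}\omega(h)^p\le C^p(1-s)Y$. Next, multiply the inequality $\omega(h)^p\le2^{p-1}(\omega(t)^p+\omega(t+h)^p)$ by $(t+h)^{-1-sp}$ and integrate over $t>0$. This gives $h^{-sp}\omega(h)^p\le2^pspY$. Since $\min\{s,1-s\}\le2s(1-s)$, we obtain \eqref{eq:shift}.

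Now let $\omega(\tau)^p=\int_0^\infty|g(e^\tau r)-g(r)|^pr^{-sp}dr$. For $0\le t\le1/s$,
\[
\int_0^\infty|g(e^{t+\tau}r)-g(e^tr)|^pr^{-sp}\,dr=e^{t(sp-1)}\omega(\tau)^p\le e^p\omega(\tau)^p .
\]
By Minkowski's inequality, Lemma~\ref{lem:omega} therefore applies with $L=1/s$. The substitution $(x,y)=(r,e^\tau r)$ and the bound $e^\tau-1\le\tau e^\tau$ give
\[
E(g)\ge s(1-s)\int_0^{1/s}\frac{\omega(\tau)^pe^\tau}{(e^\tau-1)^{1+sp}}\,d\tau\ge e^{-p}s(1-s)\int_0^{1/s}\frac{\omega(\tau)^p}{\tau^{1+sp}}\,d\tau .
\]
As $L^s=s^{-s}\le2$, this proves \eqref{eq:dil}.
\end{proof}

Apply \eqref{eq:shift} on lines, changing one coordinate at a time, and use H\"older's inequality. For $u\in\D$, $h\in\R^n$ and $F\subset\R^n$ of finite measure, this gives
\begin{equation}\label{eq:transl}
\int_F|u(x+h)-u(x)|\,dx\le C\sum_i|F|^{1-1/p_i}|h_i|^{s_i}[u]_i .
\end{equation}

\begin{lemma}\label{lem:GN}
If $g\ge0$ and $0<M:=\int_\R g^q<\infty$, then
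\[
\int_\R g^{p(1+sq)}\le C^p(1+sq)^pM^{sp}E(g).
\]
\end{lemma}

\begin{proof}
Let $b=e^{1/(1+sq)}$. For $k\in\mathbb Z$, let $g_k$ be the truncation of $g$ to $(b^k,b^{k+1})$. It vanishes outside a set of measure at most $\ell_k=Mb^{-kq}$. If $g(x)\ge b^{k+1}$, then $g_k(x)-g_k(x+h)=(b-1)b^k$ for at least half of all $h\in(0,2\ell_k)$. Averaging \eqref{eq:shift} over this interval, we find
\[
\tfrac12(b-1)^pb^{kp}\,|\{g\ge b^{k+1}\}|\le C^p(2\ell_k)^{sp}E(g_k).
\]
Since $b-1\ge1/(1+sq)$, it follows that
\[
e^{kp}|\{g\ge b^{k+1}\}|\le C^p(1+sq)^pM^{sp}E(g_k).
\]
To finish, use $\int g^{p(1+sq)}\le\sum_ke^{(k+2)p}|\{g\ge b^{k+1}\}|$ and $\sum_kE(g_k)\le E(g)$.
\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{lem:up1}
We have $K\le C\prod_i(1+s_iq)^{\theta_i}$.
\end{lemma}

\begin{proof}
Let $0\le u\in\D$ with $\int u^q=1$, and put $M_i=\int_\R u^q\,dx_i$, a function of the other $n-1$ variables. For $n\ge2$, Gagliardo's lemma states that
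\[
\int_{\R^n}\prod_iM_i^{1/(n-1)}\le\prod_i\|M_i\|_{L^1(\R^{n-1})}^{1/(n-1)}=1.
\]
Since $N=q(A-1)$, almost everywhere on $\{u>0\}$ we have
\[
u^{q(A+n-1)}=\prod_i\big(u^{p_i(1+s_iq)}M_i^{-s_ip_i}\big)^{a_i}\cdot\prod_iM_i .
\]
Take the root of order $A+n-1$ and integrate. Apply H\"older's inequality with the weights $a_i/(A+n-1)$ and $(n-1)/(A+n-1)$; if $n=1$, the last factor is $M_1=1$ and is omitted. Using Lemma~\ref{lem:GN} on lines, we get
\[
1\le\prod_i\Big(\int_{\{u>0\}}u^{p_i(1+s_iq)}M_i^{-s_ip_i}\Big)^{a_i}\le\prod_i\big(C(1+s_iq)[u]_i\big)^{1/s_i}.
\]
The $N$-th root of this inequality is the claim.
\end{proof}

\begin{lemma}\label{lem:flow}
If $v\in\D$ and $|F|=1$, then $\int_Fv\le C\sum_iG_i[v]_i$.
\end{lemma}

\begin{proof}
Mollification does not increase $[v]_i$, so we may assume that $v$ is smooth. Let $\mu_i=\max\{m_i,0\}$ and $\mu=\sum_i\mu_i\ge1$. For $t\ge0$ and $z\in[0,1]^n$, define
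\[
X_i(t,z)=\exp(\mu_it+z_i/s_i),\qquad v_t(x)=\int_{[0,1]^n}v(x+X(t,z))\,dz .
\]
Since $X_i(0,z)^{s_i}\le e$, estimate \eqref{eq:transl} gives $\int_F|v-v_0|\le C\sum_i[v]_i$. As $G_i\ge1$, it remains to bound $v_0(x)$ at a fixed point $x$.

The image of $dz_i$ under $z_i\mapsto X_i$ has density $s_i/X_i\le e^{-\mu_it}$. Hence $|v_t(x)|\le e^{-\mu t/q}\|v\|_q$, which tends to $0$ as $t\to\infty$. From $\partial_tX_i=\mu_is_i\partial_{z_i}X_i$ we get
\[
\partial_tv_t(x)=\sum_{i:\,\mu_i>0}\mu_is_i\int_{[0,1]^{n-1}}\Big[v(x+X(t,z))\Big]_{z_i=0}^{z_i=1}\prod_{j\ne i}dz_j .
\]
Write the $i$-th variable first and set
\[
d_i(t)=r^{1/p_i-s_i}\,\big\|v(x_i+e^{1/s_i}r,\cdot)-v(x_i+r,\cdot)\big\|_{L^{p_i}(\R^{n-1})},\qquad r=e^{\mu_it}.
\]
By Jensen's inequality and the density bound, the $i$-th integral above has absolute value at most $e^{(\mu_is_i-\mu/p_i)t}d_i(t)$. If $\mu_i>0$, then $\mu_is_i=1/p_i-1/q$, so this is at most $e^{-t/q}d_i(t)$. Moreover $dt=dr/(\mu_ir)$, so \eqref{eq:dil} on lines gives
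\[
\int_0^\infty d_i(t)^{p_i}\,dt\le\frac{C^{p_i}}{\mu_is_i}E_i(v).
\]
By H\"older's inequality in $t$,
\[
|v_0(x)|\le\sum_{\mu_i>0}\mu_is_i\int_0^\infty e^{-t/q}d_i(t)\,dt\le C\sum_{\mu_i>0}(q\mu_is_i)^{1-1/p_i}[v]_i\le C\sum_iG_i[v]_i .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:up2}
Let $K_1=\prod_i(G_i/\theta_i)^{\theta_i}$. For $u\in\D$, put $\beta_k=2^k|\{|u|\ge2^{k+1}\}|^{1/q}$. Then
\begin{equation}\label{eq:beta}
\|u\|_q^q\le4^q\sum_{k\in\mathbb Z}\beta_k^q,\qquad\sum_{k\in\mathbb Z}\beta_k^{\bar p}\le\big(CK_1\Pi(u)\big)^{\bar p}.
\end{equation}
In particular, $K\le CK_1$.
\end{lemma}

\begin{proof}
Let $v\in\D\setminus\{0\}$ and $0<V=|F|<\infty$. Choose $r$ by Lemma~\ref{lem:scale}, with
\[
b_i=\theta_iG_i^{-1}K_1V^{-1/q}\Pi(v).
\]
Apply Lemma~\ref{lem:flow} to $v_r$ and to the preimage of $F$ under the dilation. This yields
\[
\frac1{|F|}\int_Fv\le CK_1|F|^{-1/q}\Pi(v).
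\]
Take for $v$ the truncation $u_k$ of $|u|$ to $(2^k,2^{k+1})$, and $F=\{|u|\ge2^{k+1}\}$. We obtain $\beta_k\le CK_1\Pi(u_k)$, and \eqref{eq:super} gives the second inequality in \eqref{eq:beta}. The first follows by splitting $\{u\neq0\}$ into the sets $\{2^{k+1}\le|u|<2^{k+2}\}$. Since $\bar p<q$, the two together give $K\le CK_1$.
\end{proof}

\subsection{Lower bound}

We first construct a cutoff function whose bounds do not deteriorate in high dimension. Put $H_i=1/\max\{1,s_i\bar p\}$.

\begin{lemma}\label{lem:cutoff}
There are $V\in(0,8^N]$ and a compactly supported function $\phi:\R^n\to[0,1]$, even in each $x_i$ and nonincreasing in each $|x_i|$, such that $|\{\phi=1\}|=V$ and, for all $i$,
\begin{gather}
|\phi(x+he_i)-\phi(x)|\le H_i|h|^{s_i},\label{eq:cut1}\\
s_i(1-s_i)\int_{\R^n}\int_\R\frac{|\phi(x+he_i)-\phi(x)|}{|h|^{1+s_i}}\,dh\,dx\le4e^{2\bar p}V.\label{eq:cut2}
\end{gather}
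\end{lemma}

\begin{proof}
Let $t_i=\max\{s_i,1/\bar p\}\le1$, so that $\bar pH_i=1/t_i$. Define
\[
\Theta(x)=\sum_iH_i(|x_i|-1)_+^{t_i},\qquad W(T)=|\{\Theta\le T\}|.
\]
For $0<t\le1$ we have $\int_0^\infty e^{-y^t/t}dy=t^{1/t}\Gamma(1+1/t)\le1$. Hence $\int e^{-\bar p\Theta}\le4^n$ and $W(T)\le4^ne^{\bar pT}$. Choose an integer $T\ge0$ that maximizes $e^{-2\bar pT}W(T)$, and let $V=W(T)$. Since $W(0)=2^n$,
\[
W(T+1)\le e^{2\bar p}V,\qquad 2^ne^{2\bar pT}\le V\le4^ne^{\bar pT}.
\]
Thus $e^{\bar pT}\le2^n$ and $V\le8^n\le8^N$.

Set $\phi=\min\{1,(T+1-\Theta)_+\}$, so that $\|\phi\|_1\le e^{2\bar p}V$. The left side of \eqref{eq:cut1} is at most $\min\{1,H_i|h|^{t_i}\}$. Either $t_i=s_i$, or $t_i>s_i$ and $H_i=1$. In both cases \eqref{eq:cut1} follows.

On each line parallel to $e_i$, the function $\phi$ is symmetric, nonincreasing in $|x_i|$, and constant for $|x_i|\le1$. Its total variation on the line is therefore at most its integral. It follows that $\|\phi(\cdot+he_i)-\phi\|_1\le\min\{|h|,2\}\|\phi\|_1$. Since $s(1-s)\int_\R\min\{|h|,2\}|h|^{-1-s}dh=2^{2-s}$, we get \eqref{eq:cut2}.
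\end{proof}

\begin{lemma}\label{lem:low}
We have $K\ge c\Phi$.
\end{lemma}

\begin{proof}
Let $M=\lceil1/(A-1)\rceil$ and
\[
w=\sum_{k=0}^{M-1}\phi_k,\qquad\phi_k(x)=\phi(e^{-k\bar pa_1}x_1,\dots,e^{-k\bar pa_n}x_n).
\]
Then $w=M$ on $\{\phi=1\}$, so $\|w\|_q\ge MV^{1/q}$.

Fix $i$ and write $d_k=|\phi_k(x+he_i)-\phi_k(x)|$. By \eqref{eq:cut1}, $d_k\le H_i|h|^{s_i}e^{-k\bar p/p_i}$. Hence
\[
\sum_{j=k}^{M-1}d_j\le\Lambda_iH_i|h|^{s_i}e^{-k\bar p/p_i},\qquad\text{where }\Lambda_i=\min\{M,\,1+p_i/\bar p\}.
\]
By telescoping, $(\sum_kd_k)^{p_i}\le p_i\sum_kd_k(\sum_{j\ge k}d_j)^{p_i-1}$. Replacing $\phi$ by $\phi_k$ multiplies the left side of \eqref{eq:cut2} by $e^{k\bar p(A-1/p_i)}$. Since $k(A-1)\le1$ for $k<M$, we obtain
\[
E_i(w)\le4p_i(\Lambda_iH_i)^{p_i-1}e^{2\bar p}V\sum_{k=0}^{M-1}e^{k\bar p(A-1)}\le4p_i(\Lambda_iH_i)^{p_i-1}e^{3\bar p}MV .
\]
Now $(4p_i)^{1/p_i}\le6$ and $V^{1/q-1/\bar p}=V^{-1/N}\ge1/8$. Therefore
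\[
K\ge\frac{\|w\|_q}{\Pi(w)}\ge c\prod_i\Big(\frac M{\Lambda_iH_i}\Big)^{\theta_i(1-1/p_i)}.
\]
From $\frac12(1+s_i\bar p)\le1/H_i\le\bar p$ and $\bar p^{\,1/\bar p}\le2$ we get
\[
\prod_iH_i^{-\theta_i(1-1/p_i)}\ge\frac14\prod_i(1+s_i\bar p)^{\theta_i}.
\]
Finally $M\ge\frac12\big(1+\frac1{A-1}\big)=\frac q{2\bar p}$, and so
\[
\frac M{\Lambda_i}\ge\max\Big\{1,\frac q{2(\bar p+p_i)}\Big\}\ge\frac13\Big(1+\frac q{\bar p+p_i}\Big)\ge\frac13\cdot\frac{1+q/p_i}{1+\bar p/p_i}.
\]
Together with \eqref{eq:two}, these estimates prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
If $A\ge2$, then $q\le2\bar p$, and Lemma~\ref{lem:up1} gives $K\le C\Phi$. If $A\le2$, then $1/\theta_i=As_i\bar p\le2s_i\bar p$, and Lemma~\ref{lem:up2} gives the same bound. The lower bound is Lemma~\ref{lem:low}.

The inequality of arithmetic and geometric means gives $\Pi(u)\le\prod_i\theta_i^{\theta_i}\cdot\sum_i[u]_i$, with equality if $[u]_i/\theta_i$ does not depend on $i$. By Lemma~\ref{lem:scale}, this can be arranged by a dilation with $V=1$. So the best embedding constant is $K\prod_i\theta_i^{\theta_i}$. To obtain \eqref{eq:add}, use \eqref{eq:two} together with
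\[
\theta_i(1+s_i\bar p)=\theta_i+\frac1A\le2,\qquad 1+\frac q{p_i}\le\frac q{\bar p}\Big(1+\frac{\bar p}{p_i}\Big),\qquad \frac q{\bar p}=\frac n{n-\overline{sp}}.\qedhere
\]
\end{proof}

\section{Concentration-compactness and the shape of minimizers}\label{sec:cc}

We begin by relating $S$ to $K$.

\begin{lemma}\label{lem:S}
Let $\gamma=A\prod_is_i^{a_i/A}$. Then $S=\gamma K^{-\bar p}$, every minimizer of \eqref{eq:S} is an extremal, and
\begin{equation}\label{eq:hom}
\mathcal E(v)\ge S\|v\|_q^{\bar p}\qquad\text{for all }v\in\D .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\mathcal E(v)=\sum_i\frac{a_i}A\,As_iE_i(v)\ge\gamma\,\Pi(v)^{\bar p}\ge\gamma K^{-\bar p}\|v\|_q^{\bar p}.
\]
The first inequality is an equality if $s_iE_i(v)$ does not depend on $i$. By Lemma~\ref{lem:scale} with $V=1$, this can be arranged without changing $\Pi(v)$ or $\|v\|_q$. All three claims follow.
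\end{proof}

\subsection{Vanishing and splitting}

\begin{lemma}\label{lem:nonvan}
Let $(u_j)$ be bounded in $\D$, with $\|u_j\|_q=1$. After transformations of the form \eqref{eq:group}, a subsequence converges almost everywhere to some $u\in\D\setminus\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:beta}, the numbers $\beta_k$ associated with $u_j$ satisfy
\[
1\le4^q\big(\sup_k\beta_k\big)^{q-\bar p}\big(CK_1\Pi(u_j)\big)^{\bar p}.
\]
Hence there are $\alpha>0$, independent of $j$, and integers $k_j$ with $\beta_{k_j}^q\ge\alpha$. Apply \eqref{eq:group} with $\lambda^{1/q}=2^{-k_j}$. Then $|u_j|\ge2$ on a set $F_j$ of measure $\alpha$.

By \eqref{eq:transl}, there is a cube $U$ centered at $0$, independent of $j$, such that $\int_{F_j}|u_j(x+h)|\,dx\ge\alpha$ for all $h\in U$. By Fubini's theorem, there is $y_j\in F_j$ with $\int_{y_j+U}|u_j|\ge|U|$. Translate so that $y_j=0$.

The bound in $L^q$, estimate \eqref{eq:transl} and the Kolmogorov--Riesz theorem give a subsequence that converges in $L^1_{\rm loc}$ and almost everywhere. Its limit $u$ satisfies $\int_U|u|\ge|U|$, and $u\in\D$ by Fatou's lemma.
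\end{proof}

\begin{lemma}\label{lem:split}
Let $u$ be an extremal. Suppose that $u=v+w$, $vw=0$, and $E_i(v)+E_i(w)\le E_i(u)$ for all $i$. Then $v=0$ or $w=0$. In particular, $u$ does not change sign.
\end{lemma}

\begin{proof}
By \eqref{eq:sob} and \eqref{eq:super}, $\|v\|_q^{\bar p}+\|w\|_q^{\bar p}\le\|u\|_q^{\bar p}$. Since $\|v\|_q^q+\|w\|_q^q=\|u\|_q^q$ and $\bar p<q$, one of the two functions vanishes. For the last claim take $v=\max\{u,0\}$ and $w=\min\{u,0\}$.
\end{proof}

\subsection{Factorization and symmetry}

We use the fractional isoperimetric inequality on the line \cite[Theorem 4.1]{FS}. In our normalization, with $p=1$, it says that $E(\one_F)\ge4|F|^{1-s}$ for $0<|F|<\infty$, with equality exactly when $F$ is an interval up to a null set. For $0\le f\in L^q(\R)$, the layer cake formula and Minkowski's inequality then give
\begin{equation}\label{eq:iso}
E(f)=\int_0^\infty E(\one_{\{f>t\}})\,dt\ge4\int_0^\infty\|\one_{\{f>t\}}\|_{1/(1-s)}\,dt\ge4\|f\|_{1/(1-s)} .
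\end{equation}
When $E(f)<\infty$, equality throughout holds exactly for multiples of indicators of intervals.

\begin{lemma}\label{lem:factor}
Every nonnegative extremal has the form $\one_B(x_I)g(x_J)$ with a box $B$.
\end{lemma}

\begin{proof}
It suffices to factor out each variable $x_i$, $i\in I$, separately. So let $p_1=1$. For $n=1$ the claim is the equality case of \eqref{eq:iso}. For $n\ge2$, write $x=(x_1,x')$, $\sigma=1/(1-s_1)$ and $f(x_1)=\int u(x_1,x')\,dx'$. By Minkowski's inequality and \eqref{eq:iso},
\begin{equation}\label{eq:mink}
4\|f\|_\sigma\le4\int\|u(\cdot,x')\|_\sigma\,dx'\le E_1(u).
\end{equation}
For almost every $t$, inequality \eqref{eq:sob} applied to $\one_{[0,1]}(x_1)u(t,x')$ reads
\[
\Big(\int u(t,x')^q\,dx'\Big)^{A-1}\le K^N(4f(t))^{a_1}\prod_{j\ge2}E_j(u(t,\cdot))^{a_j}.
\]
Note that $a_1=\sigma(a_1-1)$. Take the root of order $A-1$, integrate in $t$, and use H\"older's inequality with the weights $(a_1-1)/(A-1)$ and $a_j/(A-1)$, $j\ge2$. This gives
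\[
\|u\|_q^N\le K^N(4\|f\|_\sigma)^{a_1}\prod_{j\ge2}E_j(u)^{a_j}.
\]
Since $u$ is an extremal, both inequalities in \eqref{eq:mink} are equalities. As $1<\sigma<\infty$, the first equality shows that almost every $u(\cdot,x')$ is a multiple of $f$. The second shows that $f$ is a multiple of the indicator of an interval.
\end{proof}

Assume now that $J\ne\emptyset$. After a dilation, $B$ is a unit cube. We identify a function $f$ on $\R^J$ with $\one_B(x_I)f(x_J)$, so that $E_i(f)=4\|f\|_1$ for $i\in I$.

For $j\in J$, let $\nu_j$ be the measure $s_j(1-s_j)|h|^{-1-s_jp_j}\,dh\,dx$ on pairs $(x,y)=(x,x+he_j)$. It is symmetric in $x$ and $y$. Write $\delta f=f(x)-f(y)$ and $\psi_j(t)=|t|^{p_j-2}t$. If $f\ge0$ is an extremal, differentiating $\log\|f+t\varphi\|_q-\log\Pi(f+t\varphi)$ at $t=0$ gives
\begin{equation}\label{eq:EL}
\sum_{j\in J}c_j\int\psi_j(\delta f)\,\delta\varphi\,d\nu_j=\int(f^{q-1}-c_0)\varphi\,dx,\qquad c_j=\frac{\theta_j\|f\|_q^q}{E_j(f)},\quad c_0=\sum_{i\in I}\frac{\theta_i\|f\|_q^q}{\|f\|_1}.
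\end{equation}
If $I=\emptyset$, this holds for all $\varphi\in\D$, with $c_0=0$. Otherwise it holds for those $\varphi\in\D$ that vanish on $\{f=0\}$.

The next lemma serves as a strong comparison principle and needs no regularity theory.

\begin{lemma}\label{lem:touch}
Let $f_1,f_2\in\D$ with $f_1\ge f_2$ on a measurable set $\Omega\subset\R^J$, and let $0\le\eta\in\D\cap L^\infty$. Put
\[
Z=\Omega\cap\{f_1=f_2\},\qquad\chi_\varepsilon=(1-|f_1-f_2|/\varepsilon)_+,\qquad\Psi_j=\psi_j(\delta f_1)-\psi_j(\delta f_2).
\]
Then, for $j\in J$,
\[
\limsup_{\varepsilon\to0}\int_{\Omega\times\Omega}\Psi_j\,\delta(\eta\chi_\varepsilon)\,d\nu_j\le-2\int_{Z\times\Omega}\eta(x)|\Psi_j|\,d\nu_j .
\]
\end{lemma}

\begin{proof}
Let $z=f_1-f_2$. The function $\Psi_j$ has the sign of $\delta z$. By symmetry, the integral on the left is twice the integral over the pairs with $0\le z(x)<z(y)$, where $\Psi_j<0$. On this set write
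\[
\delta(\eta\chi_\varepsilon)=\eta(x)\,\delta\chi_\varepsilon+\chi_\varepsilon(y)\,\delta\eta .
\]
We have $\chi_\varepsilon(y)\to0$, and $\Psi_j\delta\eta$ is integrable by H\"older's inequality. So the contribution of the second term tends to zero. For the first term, note that $0\le\delta\chi_\varepsilon\to\one_Z(x)$ and use Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:refl}
Let $g\ge0$ be an extremal, $l\in J$, $\tau\in\R$ and $\Omega=\{x_l>\tau\}$. Let $\bar x$ be the reflection of $x$ in $\partial\Omega$, and $\bar g(x)=g(\bar x)$. Then $g\ge\bar g$ a.e.\ in $\Omega$, or $g\le\bar g$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
Let $P$, $Q$ and $Z_+$ be the subsets of $\Omega$ on which $g>\bar g$, $g<\bar g$ and $g=\bar g>0$, respectively. For $x,y\in\Omega$ put
\[
\kappa_l(x,y)=\big(|x_l-y_l|/|x_l-\bar y_l|\big)^{1+s_lp_l}<1,\qquad\kappa_j=0\quad(j\ne l).
\]
The map $(x,y)\mapsto(x,\bar y)$ carries $\nu_j$ on $\Omega\times\Omega^c$ to $\kappa_j\nu_j$ on $\Omega\times\Omega$.

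\emph{Step 1: $\nu_j(P\times Q)=0$ for all $j\in J$.} Let $f=\max\{g,\bar g\}$ in $\Omega$ and $f=\min\{g,\bar g\}$ outside $\Omega$. Then $f$ and $g$ are equimeasurable. On $\Omega\times\Omega$ define
\[
\Delta_j=|\delta g|^{p_j}+|\delta\bar g|^{p_j}-|\delta f|^{p_j}-|\delta\bar f|^{p_j}.
\]
By strict convexity of $|t|^{p_j}$, we have $\Delta_j>0$ on $(P\times Q)\cup(Q\times P)$. Elsewhere $\Delta_j=0$. The sum of $|\delta g|^{p_j}$ over the four pairs $(x,y)$, $(\bar x,\bar y)$, $(x,\bar y)$, $(\bar x,y)$ does not change when $g$ is replaced by $f$. Hence
\[
E_j(g)=E_j(f)+\int_{\Omega\times\Omega}(1-\kappa_j)\Delta_j\,d\nu_j .
\]
Since $g$ is an extremal, all these integrals vanish. This proves Step 1 and shows that $f$ is an extremal.

\emph{Step 2: $\nu_j(Z_+\times P)=0$ for all $j\in J$.} The functions $f$ and $\bar f$ satisfy \eqref{eq:EL} with the same constants. Use the notation of Lemma~\ref{lem:touch} with $f_1=f$, $f_2=\bar f$ and $\eta=\zeta\min\{\bar f,1\}$, where $0\le\zeta\in C_c^\infty(\Omega)$. The function $\eta\chi_\varepsilon$ has compact support, is a product of bounded functions of finite energy, and vanishes where $f$ or $\bar f$ does. So it is admissible in both equations, and subtracting them gives
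\begin{equation}\label{eq:sub}
\sum_jc_j\int\Psi_j\,\delta(\eta\chi_\varepsilon)\,d\nu_j\ge0 .
\end{equation}
For $x\in Z$ and $y\in\Omega$ we have $\Psi_j(x,\bar y)=-\Psi_j(x,y)=|\Psi_j(x,y)|$. By dominated convergence, with majorant $|\Psi_j\delta\eta|$, the pairs with exactly one point in $\Omega$ contribute
\[
2\int_{\Omega\times\Omega^c}\eta(x)\chi_\varepsilon(x)\Psi_j\,d\nu_j\longrightarrow2\int_{Z\times\Omega}\eta(x)\kappa_j|\Psi_j|\,d\nu_j<\infty .
\]
Combining this with \eqref{eq:sub} and Lemma~\ref{lem:touch}, we get
\[
\sum_jc_j\int_{Z\times\Omega}\eta(x)(1-\kappa_j)|\Psi_j|\,d\nu_j\le0 .
\]
Since $\zeta$ is arbitrary, $\bar f>0$ on $Z_+$, and $\Psi_j\ne0$ on $Z_+\times P$, Step 2 follows.

\emph{Step 3.} Let $Y=Q\cup Z_+$, $v=g\one_{P\cup\bar P}$ and $w=g\one_{Y\cup\bar Y}$, where the bar denotes reflection. Then $g=v+w$ almost everywhere. By Steps 1 and 2 and reflection, $(P\cup\bar P)\times(Y\cup\bar Y)$ is $\nu_j$-null. Therefore $E_j(g)=E_j(v)+E_j(w)$ for $j\in J$. The same identity holds for $i\in I$, where $E_i=4\|\cdot\|_1$. By Lemma~\ref{lem:split}, $v=0$ or $w=0$, so $|P|=0$ or $|Q|=0$.
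\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $(u_j)$ be a minimizing sequence. By Lemma~\ref{lem:nonvan}, we may assume that $u_j\to u\ne0$ almost everywhere. Put $\alpha=\|u\|_q^q\in(0,1]$.

The Brezis--Lieb lemma \cite{BL} states that if $(f_j)$ is bounded in $L^p$ of a measure space, $0<p<\infty$, and $f_j\to f$ almost everywhere, then $\|f_j\|_p^p-\|f_j-f\|_p^p\to\|f\|_p^p$. Apply it to $u_j$ and to the differences $u_j(x)-u_j(x+he_i)$. We obtain
\[
\|u_j-u\|_q^q\to1-\alpha,\qquad\mathcal E(u_j-u)\to S-\mathcal E(u).
\]
By \eqref{eq:hom}, it follows that $S\ge S\big(\alpha^{\bar p/q}+(1-\alpha)^{\bar p/q}\big)$. Since $S>0$ and $\bar p<q$, this forces $\alpha=1$. Then $\mathcal E(u)\ge S$, so $\mathcal E(u)=S$ and $\mathcal E(u_j-u)\to0$. Finally, $|u|$ is also a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
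By Lemmas~\ref{lem:split} and~\ref{lem:factor}, up to sign $u=\one_B(x_I)g(x_J)$ with $g\ge0$.

Fix $l\in J$, and translate so that the hyperplane $\{x_l=0\}$ bisects $\int g^q$. For $\tau=0$ we have $\int_\Omega g^q=\int_\Omega\bar g^q$, so Lemma~\ref{lem:refl} shows that $g$ is even in $x_l$. For $\tau>0$ we have $\int_\Omega g^q\le\int_\Omega\bar g^q$, so the lemma gives $g\le\bar g$ a.e.\ in $\Omega$. By Fubini's theorem in $\tau$, the function $g$ is nonincreasing in $|x_l|$, up to a null set.

Suppose that $I=\emptyset$, and let $Z=\{u=0\}$. Use Lemma~\ref{lem:touch} with $f_1=u$, $f_2=0$, $\Omega=\R^n$ and $0\le\eta\in C_c^\infty(\R^n)$. By \eqref{eq:EL}, inequality \eqref{eq:sub} holds again. Hence $\nu_j(Z\times Z^c)=0$ for every $j$. Thus $\one_Z$ does not depend on any of the variables, and $|Z|=0$ because $u\ne0$.

Suppose that $J=\emptyset$. A box $B$ with sides $\ell_i$ has $[\one_B]_i=4|B|\ell_i^{-s_i}$, so $\Pi(\one_B)=4|B|^{1-1/N}=4\|\one_B\|_q$. An extremal exists by Theorem~\ref{thm:ex} and Lemma~\ref{lem:S}, and it is a multiple of some $\one_B$. Hence $K=1/4$, and every box gives an extremal.
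\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eq}]
The weak form of \eqref{eq:crit} is \eqref{eq:EL} with $c_0=0$ and all $c_j=1/2$. Let $u$ be a nonnegative minimizer. It is positive almost everywhere by Theorem~\ref{thm:shape}, and it satisfies \eqref{eq:EL} with $c_0=0$ and some $c_j>0$. Passing from $u$ to $u_r$ replaces $c_j$ by $c_jr_j^{-s_jp_j}$. Hence $u_r$ solves \eqref{eq:crit} when $r_j=(2c_j)^{a_j}$.
\end{proof}

\end{document}
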